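# Optimal Bounds on the Magnetic Variability of Turbulent Black Hole Accretion

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of accreting black holes suggest that larger coherent structures steepen the spectrum of the horizon magnetic flux $\Phi$ and lengthen its correlation time. The evidence comes from two axisymmetric runs at one spin. We derive exact constraints that hold in three dimensions, at every Kerr spin, and for any plasma model. Any change of the flux in a time $\tau$ obeys $|\Delta\Phi|^3\le\frac32\Lambda\tau W$. Here $W$ is the Joule heat absorbed by the horizon, and $\Lambda$ depends on the peak field and on the length of the lines separating opposite polarities. The constant $3/2$ is optimal, even among ideal general-relativistic magnetohydrodynamic (GRMHD) solutions near the horizon. Two consequences follow: (1) the correlation time has a lower bound proportional to the size of the magnetic structures, and (2) the spectrum obeys a sum rule that is necessary and sufficient for finite dissipation. The critical slope of the sum rule is $-7/3$, close to the reported high-frequency slopes $-2.2\pm0.1$ and $-2.3\pm0.1$.

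## 1. Introduction

Supermassive black holes accrete magnetized, turbulent plasma, and the field that threads their horizons can power relativistic jets (Blandford & Znajek 1977). Images of M87* and Sgr A* now resolve this environment and show uneven emission on horizon scales (EHT Collaboration 2019, 2022). Interpreting such data requires a link between the spatial structure of the flow and its variability.

This link has been studied mostly through simulations. Horizon accretion rates show red-noise spectra (Porth et al. 2019; Bollimpalli et al. 2020), and their variability has been followed over very long runs (Mummery et al. 2026). Spatial statistics have been measured with proper-length structure functions (Megale et al. 2025). Space and time have been related by assuming frozen turbulence (Hallur et al. 2025) or a self-similar spacetime spectrum (Tevzadze 2026).

Ficarra et al. (2026, hereafter F26) compared a smooth axisymmetric torus with one seeded by magnetic islands. Seeding raised the density correlation length $\ell_c$ from $0.12M$ to $0.32M$, and the correlation time of $\Phi$ from $12.75M$ to $30.25M$. The low-frequency slope of $\Phi$ steepened from $-1.3$ to $-1.8$, while the high-frequency slope stayed near $-2.3$. The correlation time of the accretion rate $\dot M$ changed little. F26 attributed these trends to the absorption of large structures, without deriving a quantitative relation.

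In this paper we derive such a relation for $\Phi$ and show that it is optimal. We use two classical ingredients, Faraday's law and the Ohmic dissipation of the horizon (Znajek 1978; Damour 1978; Thorne et al. 1986). The closest analytical work estimates the decay of horizon flux from reconnection in an equatorial current sheet (Lyutikov & McKinney 2011; Bransgrove et al. 2021). Our bounds need no reconnection rate, symmetry or turbulence closure, and to our knowledge they are new. The work is entirely analytical.

## 2. Methods and Horizon Fields

We use Lorentz–Heaviside units with $G=c=1$, and ingoing Kerr–Schild coordinates for a hole of mass $M$ and spin $|a|\le M$. The ideal GRMHD equations are

$$\nabla_\mu(\rho u^\mu)=0,\qquad \nabla_\mu T^{\mu\nu}=0,\qquad dF=0,\qquad F_{\mu\nu}u^\nu=0. \tag{1}$$

The bounds below use only $dF=0$, so they also apply to resistive and kinetic plasmas.

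The horizon lies at $r_+=M+\sqrt{M^2-a^2}$. We define

$$R^2=r_+^2+a^2,\qquad \Sigma=r_+^2+a^2\cos^2\theta,\qquad \Omega_H=\frac{a}{R^2},\qquad k=\frac{R^2}{r_+^2}\in[1,2].$$

With the corotating angle $\varphi=\phi-\Omega_Ht$, the horizon generator is $\chi=\partial_t$. The horizon metric is $\Sigma\,d\theta^2+(R^4/\Sigma)\sin^2\theta\,d\varphi^2$. Its area element, $dA=R^2\sin\theta\,d\theta\,d\varphi$, is that of a round sphere of area $\mathcal A=4\pi R^2$. We measure lengths, gradients and norms on this round sphere, and $\|\cdot\|$ is the $L^2$ norm. Round and proper lengths differ by at most a factor $\sqrt k$.

On the horizon the field restricts to $F=B\,dA+E\wedge dt$, where $B$ is the normal magnetic field and $E$ the tangential electric field. Faraday's law reads $\partial_tB\,dA=-dE$. For any Lipschitz function $s$ on the sphere it gives

$$\int s\,[B(t')-B(t)]\,dA=\int_t^{t'}\!dt''\int ds\wedge E. \tag{2}$$

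We need only this integral form, which allows shocks and current sheets. The flux monitored in simulations is

$$\Phi=\frac12\int|F_{\theta\phi}|\,d\theta\,d\phi=\frac12\int|B|\,dA, \tag{3}$$

where $|F_{\theta\phi}|=\sqrt{-g}\,|B^r|$ in the convention of Porth et al. (2019).

The Joule power of the horizon is

$$Q=\int T^{\rm EM}_{\mu\nu}\chi^\mu\chi^\nu\,dA=\int\left(\frac{E_\theta^2}{\Sigma}+\frac{\Sigma E_\varphi^2}{R^4\sin^2\theta}\right)dA. \tag{4}$$

Since $r_+^2\le\Sigma\le R^2$, we have

$$\|E\|^2\le kQ. \tag{5}$$

The inward fluxes of energy and angular momentum satisfy $\dot{\mathcal E}-\Omega_H\dot J=\int T_{\mu\nu}\chi^\mu\chi^\nu dA$. For matter obeying the null energy condition, therefore,

$$Q\le\dot{\mathcal E}-\Omega_H\dot J. \tag{6}$$

To describe the spatial structure, let $\sigma=\pm1$ be the polarity, so that $\sigma B=|B|$. It changes sign across *neutral lines* of total length $L$. We define

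$$B_*=\sup|B|,\qquad \ell_B=\frac{\mathcal A}{L},\qquad \Lambda=kB_*L^2=\frac{kB_*\mathcal A^2}{\ell_B^2}. \tag{7}$$

The length $\ell_B$ is the size of the unipolar patches. By Crofton's formula, the autocorrelation of $\sigma$ at small separation $\ell$ is $1-4\ell/(\pi\ell_B)+o(\ell)$.

We take the neutral lines to be finitely many disjoint smooth closed curves. Any polarity region of finite perimeter can be approximated in area and perimeter by such regions (Maggi 2012), and Eqs. (12) and (20) below pass to the limit.

For a statistically stationary field we write $\delta\Phi^2$ for the variance of $\Phi$, $P(\omega)$ for its spectrum, and

$$S_2(\tau)=\langle|\Phi(t+\tau)-\Phi(t)|^2\rangle=\int2(1-\cos\omega\tau)\,P(\omega)\,\frac{d\omega}{2\pi}. \tag{8}$$

As in F26, the correlation time $\tau_c$ is the first lag at which the autocorrelation $\delta\Phi^2-S_2/2$ falls to $\delta\Phi^2/e$. We also set $\bar Q=\langle Q\rangle$ and $\bar\Lambda=(2\langle\Lambda^2\rangle)^{1/2}$.

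**Smoothing the polarity.** Our main tool is the following statement. *For every $\ell>0$ there is a Lipschitz function $s$ with $|s|\le1$ such that*

$$\int|\sigma-s|\,dA+\frac{\ell^2}{4}\|\nabla s\|^2\le\frac43L\ell, \tag{9}$$

$$|\nabla s|\le\frac2\ell,\qquad \int|\nabla s|\,dA\le2L. \tag{10}$$

To prove it, rescale to $R=1$. We first remove the small neutral lines. If $\ell\le\pi/2$, call a line *small* when it fits in a closed cap of radius $\ell$, and let $D_i$ be the domain that it bounds inside the cap. Let $\vartheta$ be the distance from the center of the cap. The vector field $\tan(\vartheta/2)\,\hat e_\vartheta$ has unit divergence, so a small line of length $L_i$ satisfies

$$|D_i|\le L_i\tan(\ell/2)\le\frac2\pi L_i\ell\le\frac23L_i\ell .$$

If $\ell>\pi/2$, call every line small and let $D_i$ be its smaller side. The isoperimetric inequality $L_i^2\ge|D_i|(4\pi-|D_i|)$ gives $|D_i|\le L_i\le\frac23L_i\ell$ again.

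Now reverse the sign of $\sigma$ inside each $D_i$ in turn. The resulting function $\sigma'$ changes sign only across the remaining lines, of total length $L'$, and

$$\int|\sigma-\sigma'|\,dA\le2\sum_i|D_i|\le\frac43(L-L')\ell. \tag{11}$$

If no lines remain, take $s=\sigma'$. Otherwise let $d(x)$ be the distance to them, and let $A(\delta)$ be the area where $d<\delta$, for $\delta\le\ell$.

Let $n(x)$ count the intersections of the remaining lines with the circle of radius $\delta$ centered at $x$. Poincaré's formula states that $\int n\,dA=4L'\sin\delta$ (Santaló 1976). If $d(x)<\delta$, some remaining line enters this circle. That line is not small, so it also leaves, and $n(x)\ge2$. Hence $A(\delta)\le2L'\delta$. This crossing argument is of the kind used by Johnstone & Siegmund (1989).

Set $v=(1-d/\ell)_+$ and $s=\sigma'(1-v^2)$, where $(x)_+=\max(x,0)$. Then $|\sigma'-s|=v^2$ and $|\nabla s|\le2v/\ell$. Moreover,

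$$\int v\,dA=\frac1\ell\int_0^\ell A\,d\delta\le L'\ell,\qquad \int v^2dA=\frac2\ell\int_0^\ell\Big(1-\frac\delta\ell\Big)A\,d\delta\le\frac23L'\ell .$$

The first estimate gives Eq. (10). The second gives $\int|\sigma'-s|\,dA+\frac{\ell^2}{4}\|\nabla s\|^2\le\frac43L'\ell$, and adding Eq. (11) proves Eq. (9).

## 3. Results

**Changes of the flux.** Consider two times $t,t'$ in either order. Let $\tau=|t'-t|$, and let $W=|\int_t^{t'}Q\,dt''|$ be the heat absorbed between them. Then

$$\boxed{\;[\Phi(t)-\Phi(t')]_+^3\le\tfrac32\,\Lambda(t)\,\tau\,W.\;} \tag{12}$$

The spatial structure enters only at the time when the flux is larger.

To derive this, build $s$ from the polarity at time $t$. We have $2\Phi(t)=\int\sigma B(t)\,dA$ and $2\Phi(t')\ge\int sB(t')\,dA$. Subtracting and using Eq. (2),

$$2[\Phi(t)-\Phi(t')]\le B_*\int|\sigma-s|\,dA+\int|\nabla s|\,\Big|\int_t^{t'}E\,dt''\Big|\,dA. \tag{13}$$

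Let $D=\|\int_t^{t'}E\,dt''\|$. The Cauchy–Schwarz inequality and Eq. (5) give $D^2\le k\tau W$. The last term of Eq. (13) is at most

$$\|\nabla s\|\,D\le\frac{B_*\ell^2}{4}\|\nabla s\|^2+\frac{D^2}{B_*\ell^2}.$$

Equation (9) then yields

$$2[\Phi(t)-\Phi(t')]\le\frac43B_*L\ell+\frac{D^2}{B_*\ell^2}.$$

At $\ell^3=3D^2/(2B_*^2L)$ the right side equals $2B_*L\ell$. The cube of the flux difference is thus at most $\frac32B_*L^2D^2$, which proves Eq. (12). The degenerate cases $D=0$ and $B_*L=0$ follow by letting $\ell\to0$ or $\ell\to\infty$.

This applies directly to the flux peaks that F26 associate with the ingestion of large structures. Suppose $\Phi$ rises by $\Delta$ and then falls by $\Delta$, over a total time $T$ and with total heat $W$. Applying Eq. (12) on each side of the peak, and using $(\tau_1+\tau_2)(W_1+W_2)\ge(\sqrt{\tau_1W_1}+\sqrt{\tau_2W_2})^2$, gives

$$T\ge\frac{8\Delta^3}{3\Lambda_{\rm peak}W}. \tag{14}$$

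**Correlation time.** Let $\Lambda_m$ be the larger of $\Lambda(t)$ and $\Lambda(t+\tau)$. For a stationary field, $\langle\Lambda_m^2\rangle\le\bar\Lambda^2$ and $\langle W\rangle=\tau\bar Q$. Raising Eq. (12) to the power $2/3$ and applying Hölder's inequality,

$$S_2(\tau)\le\left(\tfrac32\right)^{2/3}\langle\Lambda_m^2\rangle^{1/3}\langle\tau W\rangle^{2/3}\le\left(\tfrac32\bar\Lambda\bar Q\right)^{2/3}\tau^{4/3}. \tag{15}$$

Only the mean dissipation appears, so the bound holds however intermittent $Q$ may be. It also holds for averages over a finite window $T_w$, without stationarity. In that case $Q$ and $\Lambda^2$ are integrated over the window extended by $\tau$, and divided by $T_w$.

Since $S_2(\tau_c)=2(1-1/e)\,\delta\Phi^2$, we obtain

$$\tau_c\ge0.97\,\frac{\delta\Phi^{3/2}}{(\bar\Lambda\bar Q)^{1/2}}. \tag{16}$$

If $B_*\le B_0$ and $\ell_B\ge\ell_0$ at all times, we may replace $\bar\Lambda$ in Eqs. (15) and (16) by $\Lambda_0=kB_0\mathcal A^2/\ell_0^2$. Then

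$$\boxed{\;\tau_c\ge0.97\,\frac{\ell_0}{\mathcal A}\,\frac{\delta\Phi^{3/2}}{(kB_0\bar Q)^{1/2}}.\;} \tag{17}$$

At given amplitudes and dissipation, the shortest possible correlation time grows linearly with structure size.

**Power spectrum.** Let $\omega_j=2^j\omega_0$, and let $V_j$ be the variance of $\Phi$ in the octave $\omega_j\le|\omega|<2\omega_j$. For lags in the interval $I_j=[\pi/(3\omega_j),\,2\pi/(3\omega_j)]$, we have $2(1-\cos\omega\tau)\ge1$ throughout that octave. Hence $S_2\ge V_j$ on $I_j$. At the left endpoint, Eq. (15) gives $\omega_j^2V_j^{3/2}\le(\pi^2/6)\bar\Lambda\bar Q$.

Suppose that $P\propto\omega^{-q}$ on octaves $0$ through $n$. Then $V_n=2^{n(1-q)}V_0$, and

$$q\ge\frac73-\frac{2}{3n}\log_2\frac{\pi^2\bar\Lambda\bar Q}{6\,\omega_0^2V_0^{3/2}}. \tag{18}$$

With the other quantities fixed, doubling $\ell_B$ raises this minimum steepness by $4/(3n)$.

A stronger statement holds for all octaves together:

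$$\boxed{\;\mathcal S\equiv\sum_j\omega_j^2V_j^{3/2}\le64\pi^2\,\bar\Lambda\bar Q.\;} \tag{19}$$

For a power law, the terms scale as $\omega_j^{(3/2)(7/3-q)}$. The slope $-7/3$ is the only one for which every octave contributes equally.

To prove Eq. (19), fix $t$ and define

$$X_\pm(\tau)=[\Phi(t)-\Phi(t\pm\tau)]_+,\qquad g(x)=\sup_{\tau>0}\frac1\tau\int_t^{t+\tau}|E(x,t'')|\,dt''.$$

The one-sided maximal function of a signal has $L^2$ norm at most twice that of the signal (Hardy & Littlewood 1930). Apply this along each generator over a long time interval, with $\tau$ first restricted to a bounded range. Averaging, using stationarity and Eq. (5), and then lifting the restriction gives $\langle\|g\|^2\rangle\le4k\bar Q$.

Let $g^*$ be the decreasing rearrangement of $g$ with respect to area, extended by zero, and let $G(m)=m^{-1}\int_0^mg^*$. Hardy's inequality gives $\int_0^\infty G^2dm\le4\|g\|^2$.

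Under the constraints (10), the integral $\int|\nabla s|\,g\,dA$ is largest when $|\nabla s|=2/\ell$ on the area $L\ell$ where $g$ is highest. It is therefore at most $2L\,G(L\ell)$. With $m=L\ell$, Eqs. (9) and (13) give

$$X_+(\tau)\le\tfrac23B_*m+L\tau\,G(m)\qquad\text{for every }m>0. \tag{20}$$

Choose $m=y/(2B_*)$. Then $X_+(\tau)>y$ requires $\tau>\tau_y=2y/[3L\,G(y/2B_*)]$. Integrating over the level $y$,

$$\int_0^\infty X_+^3\,\frac{d\tau}{\tau^3}\le\int_0^\infty\frac{3y^2}{2\tau_y^2}\,dy=\frac{27}{4}B_*L^2\int_0^\infty G^2dm\le\frac{27\Lambda}{k}\|g\|^2 .$$

Thus $\int_0^\infty\langle X_+^3/\Lambda\rangle\,\tau^{-3}d\tau\le108\,\bar Q$, where the ratio is read as zero if $\Lambda=0$. The backward maximal function gives the same bound for $X_-$.

Stationarity implies $S_2=\langle X_+^2\rangle+\langle X_-^2\rangle$. Hölder's inequality gives $\langle X_\pm^2\rangle^{3/2}\le\langle\Lambda^2\rangle^{1/2}\langle X_\pm^3/\Lambda\rangle$. Using $(x+y)^{3/2}\le\sqrt2\,(x^{3/2}+y^{3/2})$, we find

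$$\int_0^\infty S_2^{3/2}\,\frac{d\tau}{\tau^3}\le216\,\bar\Lambda\bar Q. \tag{21}$$

The intervals $I_j$ do not overlap, and $\int_{I_j}\tau^{-3}d\tau=27\omega_j^2/(8\pi^2)$. Since $S_2\ge V_j$ on $I_j$, Eq. (19) follows.

**Optimality of the constant.** Let $z=R\cos\theta$, and consider axisymmetric horizon fields $F=d(\psi\,d\varphi)/2\pi$, with $\psi(t,z)$ vanishing at the poles. They satisfy Faraday's law identically, and

$$|B|=\frac{|\partial_z\psi|}{2\pi R},\qquad \Phi=\frac12\int|\partial_z\psi|\,dz,\qquad Q=\frac1{2\pi R}\int\frac{\Sigma\,(\partial_t\psi)^2}{R^2-z^2}\,dz. \tag{22}$$

The weight $\Sigma/(R^2-z^2)$ equals $1/k$ at the equator and is at most $5/(3k)$ for $|z|\le R/2$.

Put $b=2\pi RB_0$. For $0\le t\le\tau$, take

$$\psi=b\,(R-|z|)-b\,\frac t\tau\,(\ell-|z|)_+. \tag{23}$$

This is a split monopole whose field is erased in an equatorial band. The flux drops by $b\ell$. We also have

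$$\Lambda(0)=2\pi Rkb,\qquad \tau W=\frac{b^2\ell^3}{3\pi Rk}\left[1+O(\ell^2/R^2)\right].$$

The ratio of the two sides of Eq. (12) tends to one as $\ell/R\to0$. The constant $3/2$ is therefore optimal at every spin.

**Converse of the sum rule.** Fix $B_0>0$ and an integer $N\ge1$, and set $\Lambda_0=kB_0(2\pi RN)^2$. Take any spectrum $P$ supported on $|\omega|\ge\omega_0$ with

$$\mathcal S<\infty,\qquad \sum_j\sqrt{2V_j}\le\Phi_0\equiv B_0\mathcal A/8 .$$

*There is a stationary horizon field with exactly this flux spectrum, with $B_*\le B_0$ and $L\le2\pi RN$, and with*

$$\Lambda_0\bar Q\le102\,\mathcal S. \tag{24}$$

To construct it, let $f_j=\sqrt{2V_j}\cos(\nu_jt+\xi_j)$, omitting empty octaves. Draw each $\nu_j$ from the normalized spectrum in octave $j$ and each phase $\xi_j$ uniformly, all independently. Then $\sum_jf_j$ is stationary and has spectrum $P$.

Divide $|z|\le R/2$ into $N$ cells of half-width $h=R/(2N)$, centered at $z_1,\dots,z_N$. Define

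$$\ell_j=\frac{2}{Nb}\sum_{i\ge j}\sqrt{2V_i}.$$

Because $\Phi_0=bR/4$, the amplitude condition gives $\ell_j\le h$. Let $w_j(x)$ equal $1$ for $x\le\ell_{j+1}$, vanish for $x\ge\ell_j$, and be linear in between. Set $\psi=0$ for $|z|>R/2$, and in cell $n$ set

$$\psi=(-1)^n\Big[\frac b2\,(h-x)+\frac1N\sum_jf_j(t)\,w_j(x)\Big],\qquad x=|z-z_n|. \tag{25}$$

The ramps of the $w_j$ are disjoint, and each changes the slope by at most $b/2$. The bracket is therefore nonincreasing in $x$, with slope at most $b$ in magnitude. It follows that $B_*\le B_0$, that the neutral lines are the $N$ circles $z=z_n$, and that $\Phi=\Phi_0+\sum_jf_j$.

Cross terms in $\langle(\partial_t\psi)^2\rangle$ vanish, and the integral of $w_j^2$ over all cells is at most $2N\ell_j$. Equation (22) then gives

$$\Lambda_0\bar Q\le\frac{20\sqrt2}{3}\sum_j\langle\nu_j^2\rangle V_j\sum_{i\ge j}V_i^{1/2}. \tag{26}$$

Write $c_j=\omega_j^{2/3}V_j^{1/2}$, so that $\mathcal S=\sum c_j^3$. Using $\nu_j\le2\omega_j$ and Hölder's inequality,

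$$\Lambda_0\bar Q\le\frac{80\sqrt2}{3}\sum_{i\ge0}2^{-2i/3}\sum_jc_j^2c_{j+i}\le\frac{80\sqrt2}{3(1-2^{-2/3})}\,\mathcal S\le102\,\mathcal S .$$

This proves Eq. (24).

Together, Eqs. (19) and (24) show that the least dissipation needed to produce such a spectrum is $\mathcal S/\Lambda_0$, up to universal constants. Also, $\mathcal S<\infty$ implies $\sum_j\sqrt{V_j}<\infty$, so the amplitude condition can always be met by increasing $B_0$. Hence **a spectrum on $|\omega|\ge\omega_0$ is attainable with finite $\bar\Lambda$ and $\bar Q$ if and only if $\mathcal S$ is finite.** Unlimited power-law tails are possible exactly for $q>7/3$. A range with $q=7/3$ costs an amount of dissipation proportional to its number of octaves.

The same fields show that Eq. (17) is optimal up to a constant. A single mode of frequency $\nu$ has $\tau_c=\arccos(1/e)/\nu$, and Eq. (26) gives $\tau_c\le3.7\,\delta\Phi^{3/2}/(\Lambda_0\bar Q)^{1/2}$. This is within a factor of four of Eq. (17) with $\ell_0=2R/N$, for every $N$ and every spin.

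**Realization in ideal GRMHD.** The fluid equations might seem to allow better bounds. Locally they do not. Take Eq. (23), for which $N=1$, or Eq. (25) with finitely many octaves. Replace $\psi$ by its Bernstein polynomial in $z$ on $[-R,R]$ (Lorentz 1953).

The new $\psi$ vanishes at the poles and defines an analytic horizon field. The Bernstein coefficients of its $z$-derivative are difference quotients of the original $\psi$. The bound $B_*\le B_0$ is therefore preserved, and Descartes' rule of signs leaves at most $N$ neutral circles.

As the degree grows, $\Phi$ converges, since the approximation converges uniformly and does not increase total variation. The power $Q$ converges by dominated convergence, since $|\partial_t\psi|\le{\rm const}\cdot(R-|z|)$ uniformly in the degree.

Now prescribe on the horizon any analytic $\rho>0$, $p>0$ and future timelike four-velocity $u^\mu$, for an ideal gas with $\gamma=5/3$. There $u^r<0$, so $F_{\mu\nu}u^\nu=0$ determines the three transverse components of $F$ from the three tangential ones. Eight unknowns remain. They obey the five conservation laws in Eq. (1) and the three components of $dF=0$ that contain $\partial_r$.

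A null vector of the matrix multiplying $\partial_r$ in this system would satisfy

$$\delta(\rho u^r)=0,\qquad \delta T^{r\nu}=0,\qquad dr\wedge\delta F=0 .$$

These are the equations of an MHD wave with normal $dr$. For positive density and subluminal sound speed, every such wave is slower than light and has a spacelike normal (Anile 1989). On the horizon $dr$ is null, so the matrix is invertible.

The Cauchy–Kovalevskaya theorem thus gives an analytic solution on both sides of any finite segment of the horizon. The remaining component $(dF)_{t\theta\phi}$ vanishes on the horizon, and $d(dF)=0$ makes it independent of $r$. All of Eq. (1) is then satisfied.

The examples above are therefore approximated arbitrarily well by exact GRMHD solutions near the horizon. Taking $\rho$ and $p$ small also brings Eq. (6) arbitrarily close to equality.

This construction distinguishes $\dot M$ from $\Phi$. Choose a steady $u^\mu$, constant $p$, and $\rho=\rho_0(1+\epsilon\cos\nu t)$ with $0<\epsilon<1$. Then $\dot M\propto1+\epsilon\cos\nu t$. The quantities $\Lambda$ and $Q$, and the mean of $\dot{\mathcal E}-\Omega_H\dot J$, do not depend on $\nu$. No bound like Eq. (16) can therefore hold locally for $\dot M$ in terms of these quantities.

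**Table 1.** The numerical findings of F26 (axisymmetric, $a=0.9375M$) and the present results (three-dimensional, any spin).

| Quantity | F26, smooth → seeded | This work |
|---|---|---|
| Flux peaks | More prominent | Minimum duration, Eq. (14) |
| Correlation time of $\Phi$ | Factor 2.4, while $\ell_c$ grows by 2.7 | Lower bound linear in structure size, Eq. (17) |
| Low-frequency slope of $\Phi$ | $-1.3\to-1.8$ | Minimum steepness grows with size, Eq. (18) |
| High-frequency slope of $\Phi$ | $-2.2\to-2.3$ | Critical slope $-7/3$, Eqs. (19) and (24) |
| Correlation time of $\dot M$ | Factor 1.2 | No analogous local bound |

## 4. Discussion

We have shown that the size of magnetic structures limits how quickly the horizon flux can vary, and have determined which high-frequency spectra finite dissipation allows. The mechanism is simple. The unsigned flux changes only when field is created or cancelled at neutral lines. Changing it by $\Delta\Phi$ involves a band of width at least $\sim\Delta\Phi/(B_*L)$, and the required electric field heats the horizon. Larger patches have shorter neutral lines, so the band must be wider and the cost is higher.

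Table 1 compares these results with F26. Their ratios $\tau_c/\ell_c\simeq106$ and $95$ are consistent with linear scaling. Their high-frequency slopes for $\Phi$ lie close to $-7/3$, an exponent that we obtain without any cascade hypothesis.

These agreements have limits. Our bounds are one-sided, and they do not show that a given torus approaches them or that seeding must enlarge its structures. The length $\ell_c$ of F26 refers to the density, whereas $\ell_B$ refers to magnetic polarity. We do not explain why $\dot M$ shows a similar high-frequency slope, and the closeness of the measured slope to $-7/3$ could be a coincidence. Finally, the optimal GRMHD solutions are local to the horizon, and we have not embedded them in a global disk.

The question of saturation can be tested from horizon data alone. One would record $B_*$, $L$ and $Q$, which F26 do not report, and compare the two sides of Eq. (15). Since Eq. (2) involves only the curl of $E$, any field with the same curl may be used in Eq. (4). In axisymmetry one can keep just $E_\varphi$, which removes the steady Blandford–Znajek dissipation and tightens every bound. If $|E|\le E_*$ pointwise, the limit $m\to0$ in Eq. (20) recovers the elementary estimate $X_+\le LE_*\tau$. This is stronger at very short lags, but $E_*$ is not controlled by the energy and angular momentum fluxes.

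Several of our techniques have precedents. Trading spatial for temporal regularity in a conservation law goes back to Kruzhkov (1970); see Drivas (2026) for turbulence. The derivation of Eq. (21) is a trace estimate in the spirit of Lions & Peetre (1964). Inequalities that balance interface length against a negative Sobolev norm are familiar from pattern formation (Choksi 2001; Kohn & Otto 2002). In flat geometry, the optimality of stripes for the corresponding Ohta–Kawasaki energy is established by Reggiani (2026); see also arXiv:2612.39434. Equation (9) is a spherical estimate of the same type, proved here directly. It is what allows the optimal constant to hold for arbitrary three-dimensional fields, so that the same test applies to axisymmetric, fully three-dimensional and kinetic simulations.
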